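# Semi-Chiral Operators in Adjoint SQCD and its Dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an isomorphism between the rings of semi-chiral operators in the electric and magnetic descriptions of SQCD with adjoint matter, at tree level and baryon number zero. At large $N$ it covers Kutasov–Schwimmer duality and Brodie's duality for odd $k$. In the former case it holds at finite rank up to an explicit level. We also find generators and relations for the flavored operators. A subring containing Berkooz's non-chiral operators survives on both sides to all orders in perturbation theory.

## 1. Introduction

Two tests are usually applied to the local operators of a dual pair of $\mathcal N=1$ theories [2–4]. The chiral ring compares operators one by one, but contains very few of them. The superconformal index sees the semi-short multiplets as well, but only counts them with signs [5]. The cohomology of a single supercharge, called the semi-chiral ring [6], keeps the individual operators and their products.

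Berkooz [1] gave the first identifications outside the chiral ring. In SQCD he matched the flavor currents and two further operators, which exchange a field strength for a fermion bilinear. With an adjoint field he proposed the form of the magnetic partner of one family, leaving its coefficients open. Currents in the adjoint theory were studied further in [7]. The full cohomology has been computed at large $N$ for pure gauge theory [6], and at tree level for several D-brane quivers [8]. For the adjoint dualities we know of no comparison of the whole semi-chiral ring.

We give such a comparison for the classical supercharge, with unitary or special unitary gauge group and any number of flavors. It includes every spin, every flavor representation and all multi-trace operators of baryon number zero. Loop corrections are controlled only for a subring, and instantons are not treated.

The method is to give the magnetic theory a graded color space and expand it around a vacuum in which the massless fields are the electric ones. The idea comes from the antibrane derivation of Seiberg duality by Berenstein and Douglas [9] and its supergroup version by Wijnholt [10]. For nodes without adjoints, the corresponding algebraic equivalence is due to Keller and Yang [11]. Our formulas include ordinary SQCD, but the new content lies in the theories with adjoints.

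Section 2 sets up the complexes and section 3 proves the correspondence. Section 4 determines the flavored operators, and section 5 recovers and completes the identifications of [1]. Section 6 discusses loops. We end with a remark on the field strength.

## 2. Notation and the Action of the Supercharge

Let $W$ be a cyclic polynomial in non-commuting variables $x_1,\dots,x_n$. We take it homogeneous of weight $h$, for positive integer weights $w_a$ with $w_a+w_b<h$. Its Jacobian algebra is
$$J=\mathbb C\langle x_1,\dots,x_n\rangle/(\partial_aW).$$

We assume that $J$ is finite dimensional and has a homogeneous linear form $\tau$ for which the pairing $\tau(fg)$ is symmetric and non-degenerate. Then $J$ is injective as a module over itself. The elements annihilated by all $x_a$ are the multiples of a single element $s$, whose weight we call $\sigma$. Fix a basis of monomials $e_i$ and the dual basis $e^i$.

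The cases of interest are:

| | $W$ | $w_a$ | $h$ | $\dim J$ | $\sigma$ |
|---|---|---|---|---|---|
| SQCD | no adjoints | | $2$ | $1$ | $0$ |
| Kutasov–Schwimmer, $k\ge2$ | $\frac{x^{k+1}}{k+1}$ | $1$ | $k+1$ | $k$ | $k-1$ |
| Brodie, $k\ge3$ odd | $\frac{x_1^{k+1}}{k+1}+x_1x_2^2$ | $2,\ k$ | $2k+2$ | $3k$ | $4k-2$ |

In the second case $J=\mathbb C[x]/(x^k)$, and $\tau$ is the coefficient of $x^{k-1}$. In the third, the relations $x_1x_2=-x_2x_1$ and $x_2^2=-x_1^k$ imply $x_2^3=0$, because $k$ is odd. A basis is $x_1^ix_2^j$ with $i<k$ and $j\le2$, and $\tau$ is the coefficient of $x_1^{k-1}x_2^2$.

The electric theory has $N_c$ colors, $N_f$ flavors and superpotential $\operatorname{tr}W$. The magnetic theory has $\tilde N_c=N_f\dim J-N_c>0$ colors and superpotential
$$\widetilde W=\operatorname{tr}W(x)+\sum_i\operatorname{tr}M^i\,q\,e_i(x)\,\tilde q .$$
Constants in front of these terms have been scaled away.

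**Letters.** We use the description of the supercharge by the holomorphic twist [6,8]. Fields are maps between the color space and two flavor spaces $L,R\cong\mathbb C^{N_f}$.

A chiral multiplet gives a scalar of degree $0$ and a conjugate fermion of degree $-1$. They are maps in opposite directions, and their weights add up to $h$. With $r=(h-\sigma-1)/2$, the assignments are:

| scalar | direction | weight | conjugate |
|---|---|---|---|
| $x_a$ | color $\to$ color | $w_a$ | $y_a$ |
| $Q$ | $L\to$ color | $1/2$ | $\psi$ |
| $\tilde Q$ | color $\to R$ | $1/2$ | $\tilde\psi$ |
| $q$ | color $\to L$ | $r$ | $\chi$ |
| $\tilde q$ | $R\to$ color | $r$ | $\tilde\chi$ |
| $M^i$ | $L\to R$ | $1+\sigma-w(e_i)$ | $\mu_i$ |

The vector multiplet gives a ghost $c$ of degree $1$ and weight $0$, whose derivatives are gauginos. It also gives a component $b$ of the field strength, of degree $-2$ and weight $h$. The two holomorphic derivatives $\partial_\alpha$ have degree $0$ and weight $h/2$. The total weight of an operator is called its *level*.

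The supercharge $d$ is an odd derivation that commutes with $\partial_\alpha$. It acts by $dc=-c^2$ and, on the other letters, by $df=-[c,f]+d'f$, where $c$ acts on color indices only. In the electric theory the non-zero terms are
$$d'y_a=\partial_aW-\lambda_a,\qquad d'b=\sum_a[x_a,y_a]+Q\psi-\tilde\psi\tilde Q-\theta. \tag{2.1}$$
In the magnetic theory they are
$$\begin{gathered}
d'y_a=\partial_a\widetilde W-\lambda_a,\qquad d'b=\sum_a[x_a,y_a]+\tilde q\tilde\chi-\chi q-\theta,\\
d'\chi=\sum_ie_i\tilde qM^i,\qquad d'\tilde\chi=\sum_iM^iqe_i,\qquad d'\mu_i=qe_i\tilde q .
\end{gathered}\tag{2.2}$$
Operators are gauge invariant polynomials in the letters and their derivatives, with $c$ appearing only differentiated.

For $U(N)$ we set $\lambda_a=\theta=0$. For $SU(N)$ we keep $U(N)$ matrices and treat $\lambda_a$ and $\theta$ as closed singlet fields. We also add singlets $\eta_a$ and $\alpha$ with
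$$d\eta_a=\operatorname{tr}x_a,\qquad d\alpha=\operatorname{tr}c,$$
where $\alpha$ appears only differentiated.

Since $d\operatorname{tr}y_a=-N\lambda_a+\dots$ and $d\operatorname{tr}b=-N\theta+\dots$, the variables $\eta_a,\alpha,\operatorname{tr}y_a,\operatorname{tr}b$ form contractible pairs with their images under $d$. Setting these pairs to zero does not change the cohomology. It leaves the $SU(N)$ theory with traceless adjoints, at baryon number zero.

**Large $N$.** A *string* is a product of letters that starts and ends on a flavor index, with only color indices contracted in between. We count $M^i$ and $\mu_i$ as strings. The large $N$ complexes $\mathcal P^e$ and $\mathcal P^m$ are the free graded commutative algebras on color traces, components of strings, and the added singlets with their derivatives. The empty trace is $N_c$ or $\tilde N_c$.

At finite rank $N$, every relation among these generators involves at least $N+1$ adjoint letters or quark–antiquark pairs [12]. In SQCD and in the Kutasov–Schwimmer theory $r=1/2$. Each such letter or pair then has weight at least $1$, and all singlets have positive weight. So in these theories *the complex at rank $N$ coincides with the large $N$ complex at every level up to $N$*.

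In Brodie's theory $r<0$, and a magnetic operator of given charges can contain arbitrarily many factors. We therefore allow in $\mathcal P^m$ formal series in the number of factors, at fixed charges. This changes nothing in the other two cases.

## 3. Adjoint SQCD and its Dual

The correspondence is the following.

**Theorem 1.** *For $U(N)$ and for $SU(N)$, and for any $N_f$, there is a homomorphism of differential algebras*
$$\Phi:\mathcal P^m\longrightarrow\mathcal P^e$$
*that induces an isomorphism on cohomology. It preserves degree, level, spin and flavor, and commutes with $\partial_\alpha$.*

*In particular, the tree-level semi-chiral rings of the two Kutasov–Schwimmer theories at finite rank agree, at baryon number zero, at all levels up to $\min(N_c,\tilde N_c)$.*

We first construct $\Phi$ and then show that it is an isomorphism on cohomology.

**The vacuum.** With the usual sign rule, equations (2.2) make sense for a graded color space, traces becoming supertraces. We take this space to be
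$$V[1]\oplus U,\qquad V=\mathbb C^{N_c},\qquad U=J\otimes R, \tag{3.1}$$
where $V[1]$ is $V$ placed in degree $-1$. Its superdimension is $\tilde N_c$, so $\mathcal P^m$ can be evaluated on it.

Turn on the background
$$\langle x_a\rangle=\text{left multiplication by }x_a\text{ on }U,\qquad \langle\tilde q\rangle v=1\otimes v . \tag{3.2}$$
The right sides of (2.2) vanish on it when $\lambda=\theta=0$.

Write each magnetic letter as its background plus a block matrix of new letters. These are the arrows of a quiver $\mathcal H$ with nodes $V,L,R$. An index of $U$ consists of a basis element of $J$ and an index of $R$, so it belongs to the node $R$. Subscripts denote blocks; for example, $b_{VU}$ maps $U$ to $V$.

Because of the shift in (3.1), a block into $V$ from another node gains one unit of degree, and a block out of $V$ loses one. We give a block from $A$ to $B$ the weight of its letter plus $o(A)-o(B)$, where
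$$o(L)=o(R)=0,\qquad o(j\otimes R)=r+w(j),\qquad o(V)=h-r-\tfrac12 .$$
The background then has weight zero.

**The massless fields.** Let $d_1$ be the part of $d$ linear in the letters of $\mathcal H$, at $\lambda=\theta=0$. We claim that its cohomology consists exactly of the electric letters.

For two $J$-modules $E,F$, the fluctuations of $c,x,y,b$ from $E$ to $F$ form a complex
$$\operatorname{Hom}(E,F)\to\operatorname{Hom}(E,F)^n\to\operatorname{Hom}(E,F)^n\to\operatorname{Hom}(E,F). \tag{3.3}$$
The maps are the gauge variation, the Hessian of $W$, and $\sum_a[x_a,\cdot\,]$.

Its first two cohomology groups are $H^0=\operatorname{Hom}_J(E,F)$ and $H^1=\operatorname{Ext}^1_J(E,F)$, the latter being the solutions of the linearized F-terms modulo gauge transformations. The Hessian is symmetric, so the trace pairing makes (3.3) dual to the same complex with $E$ and $F$ exchanged.

Now $J$ is both projective and injective. Hence, if $E$ or $F$ equals $J$,
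$$H^0=\operatorname{Hom}_J(E,F),\qquad H^1=H^2=0,\qquad H^3=\operatorname{Hom}_J(F,E)^* . \tag{3.4}$$

In the background, $V$ carries the trivial module $\mathbb C$. The blocks behave as follows.

- **$V\to V$.** There are no linear terms, and $c,x,y,b$ survive.
- **Between $V$ and $L$.** There are no linear terms. The blocks $\chi_V$ and $q_V$ survive, and we call them $Q$ and $\psi$.
- **Between $L$ and $R$.** We have $d_1\chi_U=\sum_ie_i\otimes M^i$ and $d_1\mu_i=q_U(e_i\otimes\cdot\,)$. Nothing survives.
- **$R\to R$.** Here we have (3.3) for $(J,J)$, together with $\tilde q_U$ and $\tilde\chi_U$. Evaluation at $1$ maps $H^0=\operatorname{Hom}_J(J,J)$ isomorphically onto the fluctuations of $\tilde q_U$. Dually, $\tilde\chi_U$ cancels $H^3$. Nothing survives.
- **$R\to V$.** Here we have (3.3) for $(J,\mathbb C)$, together with $\tilde q_V$, which cancels $H^0$. The one-dimensional $H^3$ survives. It is $b_{VU}$ evaluated on $s$, and we call it $\tilde\psi$.
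- **$V\to R$.** Dually, $\tilde\chi_V$ cancels $H^3$, and $H^0=\mathbb Cs$ survives. It is the component of $c_{UV}$ along $s$, and we call it $\tilde Q$.

The degrees and weights of the survivors are those of section 2.

**Eliminating the massive fields.** Split the span of the letters of $\mathcal H$ homogeneously as $Z_0\oplus Z_1\oplus d_1Z_1$, with $Z_0$ spanned by the survivors. From now on $c$ denotes $c_{VV}$, and $d'f=df+[c,f]$ with this $c$. The expression $d'f$ does not contain $c$.

For $f\in Z_1$, the difference $d'f-d_1f$ is at least quadratic in the letters or contains $\lambda$ or $\theta$. By the formal inverse function theorem, $Z_0$, $Z_1$ and $d'Z_1$ are free generators of the completed path algebra over $\mathbb C[[\lambda,\theta]]$.

The ideal generated by $Z_1$ and $d'Z_1$ is stable under $d$. Let $\Psi$ be the quotient map. In practice, $\Psi$ is found by solving $Z_1=d'Z_1=0$ recursively.

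Thus $\Psi$ expresses every block as a series in the electric letters, and it fixes the $VV$ blocks. No block other than $c$ itself depends on $c$. All other electric letters have positive weight, as do $\lambda$ and $\theta$, so each series is a polynomial.

**The induced supercharge.** We must show that the differential on the quotient is (2.1). The electric letters other than $c$ have degree at most zero. A path can enter $L$ only through $\psi$ and leave $R$ only through $\tilde\psi$. A loop at $V$ that visits a flavor node therefore contains $Q\psi$ or $\tilde\psi\tilde Q$, each of degree $-1$ and weight $h$. This leaves very little freedom.

- Any correction to $dc=-c^2$, and any term in $d'x$, $d'Q$ or $d'\tilde Q$, would have positive degree. These vanish.
- $d'\psi$ and $d'\tilde\psi$ would be paths of degree zero into $L$ and out of $R$. These vanish too.
- $d'y_a$ has degree zero and cannot visit a flavor node. It comes from the $VV$ blocks alone, and equals $\partial_aW-\lambda_a$.
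- $d'b$ has weight $h$. It equals $\sum_a[x_a,y_a]-\theta+\kappa_LQ\psi+\kappa_R\tilde\psi\tilde Q$ for two numbers $\kappa_L,\kappa_R$.

The term $-\chi q$ in (2.2) gives $\kappa_L\ne0$. To find $\kappa_R$, note that every block from $U$ or $R$ into $V$ other than $b_{VU}$ has non-negative degree, and so is killed by $\Psi$. The only contribution is then from $b_{VU}c_{UV}$, whose quadratic part is $\pm\tilde\psi\tilde Q$. Hence $\kappa_R\ne0$.

Identifying $V[1]$ with $V$ changes only signs, and turns the supertrace on $V[1]$ into $-\operatorname{tr}$. After rescaling $\psi$ and $\tilde\psi$ we obtain (2.1).

**The map.** Define $\Phi$ by substituting $\Psi$ into traces and strings, and extend it to derivatives by differentiation. It commutes with $d$. The undifferentiated ghost $c$ occurs only in the undifferentiated magnetic ghost, which $\mathcal P^m$ does not contain. So the image lies in $\mathcal P^e$.

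For $SU(N)$ we also need the two traces that $\eta_a$ and $\alpha$ remove. The $UU$ block of the ghost has degree one and vanishes. The diagonal entries of the $UU$ block of $x_a$ are polynomials in $\lambda$ of weight $w_a$. They vanish because $w_a<h-w_b$. Thus
$$\Phi(\operatorname{tr}c)=-\operatorname{tr}c,\qquad\Phi(\operatorname{tr}x_a)=-\operatorname{tr}x_a .$$
We complete the definition by $\eta_a\mapsto-\eta_a$ and $\alpha\mapsto-\alpha$, with $\lambda_a$ and $\theta$ fixed.

**Reduction to single strings.** Filter both complexes by the number of factors. The map $\Phi$ respects this filtration: a constant term could only come from the trace of a product of backgrounds, and the $\langle x_a\rangle$ act nilpotently. At fixed charges the electric filtration is finite, so $\Phi$ extends to the series allowed in $\mathcal P^m$.

Both filtrations are complete, and their graded pieces are symmetric powers of the complex of generators. It therefore suffices to prove that $\Phi$ is a quasi-isomorphism on the generators, with products dropped.

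That complex has a filtration whose successive pieces are the singlets $\lambda,\theta$, the strings, the color traces, and the singlets $\eta,\alpha$. On the first and last pieces $\Phi$ is $\pm1$. On color traces it is $-1$, since every term that leaves $V$ contains a string or a singlet. Only the strings remain, and for them we may set $\lambda=\theta=0$.

Let $O^m$, $O^{\mathcal H}$ and $O^e$ be the complexes of strings without derivatives in the three quivers. Paths that pass through a flavor node are dropped, since they are products. In $\mathcal H$ the gauge node is $V$, and only $c_{VV}$ is omitted. On these complexes $\Phi$ factors as
$$O^m\to O^{\mathcal H}\to O^e .$$
Three statements finish the proof.

*(a) In both theories, the total derivatives $\mathbb C[\partial_1,\partial_2]\otimes O$ have the same cohomology as the complex of all strings.*

Filter by the degree of the non-ghost letters, so that at first only the ghost terms of $d$ act. Fix a word in the non-ghost letters. Distributing derivatives over it, and inserting differentiated ghosts between neighbors, gives the dual of the normalized bar complex that computes
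$$\mathsf A\otimes^{\mathbb L}_{\mathsf A}\cdots\otimes^{\mathbb L}_{\mathsf A}\mathsf A=\mathsf A,\qquad\mathsf A=\mathbb C[z_1,z_2].$$
Its cohomology is therefore spanned by the total derivatives of the word.

*(b) The map $O^{\mathcal H}\to O^e$ is a quasi-isomorphism.*

Filter by the length of the string. This filtration is finite at each weight. Its graded pieces are tensor products of the complexes $(\text{letters},d_1)$. On these the linear part of $\Psi$ is a quasi-isomorphism by construction.

*(c) The map $O^m\to O^{\mathcal H}$ is a quasi-isomorphism.*

Each end of a string of $\mathcal H$ lies either on a true flavor index or on an index of $U$. Only terms of $d$ containing the background can move an end. They move the starting point from $R$ to $1\otimes R$, and then to vectors of higher weight in $U$. They move the final point in the opposite direction.

Filter by the positions of the two ends. In the graded complex the background is absent, and the piece with two true flavor ends is $O^m$.

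A graded piece that starts on $U$ is acyclic. Indeed, each word $p$ that starts at $V$ gives two strings. One is $p\,c_{VU}$. The other is $p_U$, in which the first letter of $p$ is replaced by its block starting on $U$. These strings form a basis, and the $p\,c_{VU}$ span a subcomplex. The component of $dp_U$ in this subcomplex is $\pm p\,c_{VU}$, so the piece is the cone of an isomorphism. The same argument applies to a piece that ends on $U$.

Consequently the strings that end on a true flavor index form a subcomplex $O'\subset O^{\mathcal H}$ with acyclic quotient. Within $O'$, the strings that start on $U$ form an acyclic subcomplex with quotient $O^m$.

The last letter of a magnetic string has no background, so $O^m$ maps into $O'$. The composite $O^m\to O'\to O^m$ is the identity up to the signs of the shift. This proves (c).

The statement at finite rank follows from the last part of section 2. $\square$

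## 4. The Flavored Operators

We now describe the operators that Theorem 1 matches. In this section the gauge group is $U(N)$ at large $N$, and it is enough to work on the electric side.

Put $\varphi=(Q,\tilde\psi)$ and $\tilde\varphi=(\psi,-\tilde Q)^T$, so that the quark term in $d'b$ is $\varphi\tilde\varphi$. For a word $g$ in the adjoint letters define
$$\mathcal X(g)=\tilde\varphi\,g\,\varphi=\begin{pmatrix}\psi gQ&\psi g\tilde\psi\\-\tilde QgQ&-\tilde Qg\tilde\psi\end{pmatrix}. \tag{4.1}$$
For $g\in J$ the blocks are the chiral mesons, two families of currents, and a family of fermion bilinears.

Let $\mathcal O$ be the complex of flavor matrices. It is generated freely by the strings, multiplied by contracting adjacent flavor indices.

**Theorem 2.** *The cohomology of $\mathcal O$ is generated by the blocks of $\mathcal X(j)$, $j\in J$, and their derivatives. A complete set of relations is given by the derivatives of*
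$$\sum_i\mathcal X(je_i)\,\mathcal X(e^i)=0,\qquad j\in J. \tag{4.2}$$
*At levels up to $N_f/2$, every class of $\mathcal P^e$ is a polynomial in the components of the $\mathcal X(j)$ and their derivatives, with flavor singlet classes as coefficients.*

We first need the cohomology of the algebra $\Gamma=\mathbb C\langle x,y,b\rangle$, with $dy_a=\partial_aW$ and $db=\sum_a[x_a,y_a]$. Let $\Delta:\Gamma\to\Gamma\otimes\Gamma$ cut a word at each occurrence of $b$ and remove that letter. It is a derivation that commutes with $d$. We claim that
$$H(\Gamma)=J[u],\qquad\deg u=-2,\qquad\Delta u=\sum_ie_i\otimes e^i . \tag{4.3}$$
The periodicity in (4.3) is known for contraction algebras [13]. We give a proof because we also need $\Delta u$.

Removing the first letter of a word gives a free resolution $\operatorname{span}(1,x_a,y_a,b)\otimes\Gamma$ of the trivial module. It identifies $\mathbb C\otimes^{\mathbb L}_\Gamma J$ with (3.3) for the pair $(\mathbb C,J)$. By (3.4), its cohomology is spanned by $1$ and $b\otimes s$.

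Let $I$ be the kernel of $\Gamma\to J$. It follows that $\mathbb C\otimes^{\mathbb L}_\Gamma I$ is one dimensional, in degree $-2$ and weight $h+\sigma$. The minimal free resolution of the positively weighted module $I$ therefore has a single generator $u$. The connecting map shows that $u$ contains the term $bs$ with non-zero coefficient. Hence $H(\Gamma)=\bigoplus_mJu^m$ and $\Delta u\ne0$.

Write $\Delta u=\sum u'\otimes u''$ in $J\otimes J$. The coefficient of $y_a$ in $du=0$ gives
$$\sum u'x_a\otimes u''=\sum u'\otimes x_au'' .$$
So the map $g\mapsto\sum u'\tau(u''g)$ commutes with right multiplication in $J$. It has weight zero and is therefore a scalar, which we normalize to one. This gives the formula for $\Delta u$.

Finally, $\Delta$ is injective on $Ju$, and $\sum je_i\otimes e^i=\sum e_i\otimes e^ij$. Thus $u$ commutes with $J$, which proves (4.3).

To prove the theorem, filter $\mathcal O$ by the number of strings. By statement (a) of section 3, the first page is freely generated by the total derivatives of the blocks of $\mathcal X(ju^m)$. Its differential replaces $b$ by $\varphi\tilde\varphi$, and is given by
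$$\Delta(ju^m)=\sum_{m'+m''=m-1}\ \sum_i je_iu^{m'}\otimes e^iu^{m''}.$$

This is the dual of the bar complex of the algebra $t\mathsf K[t]$ over $S=\mathbb C\times\mathbb C$. Here $t^{m+1}$ is dual to $u^m$, and
$$\mathsf K=\mathbb C[z_1,z_2]\otimes J^*\otimes\mathrm{Mat}_2 .$$
The product on $J^*$ is dual to $j\mapsto\sum je_i\otimes e^i$, and $\tau$ is its unit.

In degree $p$ in $t$, the bar complex is the tensor product over $\mathsf K$ of $p-1$ copies of the multiplication map $\mathsf K\otimes_S\mathsf K\to\mathsf K$. That map is surjective and splits as a map of left modules, and also as a map of right modules. Homology therefore occurs only in the term with $p$ factors, that is, for words without $u$.

The second page is thus the algebra with the generators and relations of the theorem. Its generators are exact cocycles of $\mathcal O$, so no further differential can act. The relations also hold in the full cohomology, since the left side of (4.2) is $\pm d\mathcal X(ju)$ up to exact terms.

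For the last statement, an operator of level at most $N_f/2$ has at most $N_f$ flavor indices. In this range there are no relations among flavor contractions. The operators with $p$ traceless pairs of free indices then form the tensor product of the singlet complex with $\mathcal O^{\otimes p}$, projected by Young symmetrizers. The Künneth formula gives the claim. $\square$

## 5. Two Examples

In SQCD the recursion for $\Psi$ stops at once. In block form with respect to (3.1), and up to signs, the magnetic letters become
$$c\mapsto\begin{pmatrix}c&0\\\tilde Q&0\end{pmatrix},\qquad b\mapsto\begin{pmatrix}b&\tilde\psi\\0&0\end{pmatrix},\qquad q\mapsto(\psi,\,0),\qquad\tilde q\mapsto\begin{pmatrix}0\\1\end{pmatrix},$$
$$\chi\mapsto\begin{pmatrix}Q\\0\end{pmatrix},\qquad\tilde\chi\mapsto(\tilde Qb,\ \tilde Q\tilde\psi+\theta),\qquad M\mapsto\tilde QQ,\qquad\mu\mapsto0 .$$
Hence
$$qb\tilde q\mapsto\psi\tilde\psi,\qquad\tilde\chi\chi\mapsto\tilde QbQ .$$
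Up to complex conjugation, these are the supersymmetry descendants of the two identifications in [1].

In the Kutasov–Schwimmer theory, $\Psi(x)$ is block triangular, with a $UU$ block that depends only on $\lambda$. For $SU(N)$ this gives $\operatorname{tr}x^j\mapsto-\operatorname{tr}x^j$ for $0<j<k$. In cohomology, $\operatorname{tr}x^k$ equals $N_c\lambda$ in the electric theory and $\tilde N_c\lambda$ in the magnetic one. So
$$\operatorname{tr}x^k\mapsto\frac{\tilde N_c}{N_c}\operatorname{tr}x^k,$$
in agreement with the chiral ring map of Kutasov, Schwimmer and Seiberg [3].

The non-chiral operators of section 4 of [1] are represented by $\psi x^m\tilde\psi$ with $m<k$. These classes are non-zero. A preimage under $d$ would have to contain $y$ or $b$ in addition to two quark fermions, and its weight would be too large.

To find their partners, note that $d(y^2)=x^ky-yx^k$. The class in (4.3) is therefore
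$$u=\sum_{i=0}^{k-1}x^ibx^{k-1-i}-y^2 .$$
Among the magnetic strings from $R$ to $L$, the $\mu_i$ cancel $qJ\tilde q$. The only class with the degree and weight of $\psi x^m\tilde\psi$ is then $qx^mu\tilde q$. Since $\Phi$ is a quasi-isomorphism on strings, we obtain, up to a non-zero normalization,
$$\psi x^m\tilde\psi\ \longleftrightarrow\ q\,x^m\Big(\sum_{i=0}^{k-1}x^ibx^{k-1-i}-y^2\Big)\tilde q+\text{products}. \tag{5.1}$$
This fixes the linear combination left open in [1]. It also supplies the term bilinear in the adjoint fermion, which is needed for the operator to be closed.

For $U(N)$, introduce $\mathcal X(\zeta)=\sum_{m<k}\zeta^{k-1-m}\mathcal X(x^m)$. The relations (4.2) then become the single equation
$$\mathcal X(\zeta)^2\equiv0\pmod{\zeta^k}. \tag{5.2}$$
For $k=1$, its block from $L$ to $R$ is the relation between mesons and currents that appears in [1] as a factorized descendant.

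## 6. Loop Corrections

We use two facts about the perturbative supercharge $d_\hbar=d+\sum_{\ell\ge1}\hbar^\ell d^{(\ell)}$ from [6,14].

1. The term $d^{(\ell)}$ is a sum of graphs with $\ell+1$ interaction vertices and $2\ell+1$ propagators. Each propagator contracts a letter with its conjugate. Each graph supplies $\ell$ derivatives $\partial_1$ and $\ell$ derivatives $\partial_2$.
2. The cohomology of $d_\hbar$ is a ring with derivations $\partial_\alpha$, and its product reduces to the ordinary one at $\hbar=0$.

Each interaction has degree $0$ and weight $h$. Each contracted pair has degree $-1$ and weight $h$. By the first fact, $d^{(\ell)}$ therefore preserves level and flavor, and raises the degree by $2\ell+1$.

**Theorem 3.** *Consider the Kutasov–Schwimmer theories at levels up to $\min(N_c,\tilde N_c)$. Take the subring of the classical cohomology generated by the $\operatorname{tr}x^j$, the flavor non-singlet components of the $\mathcal X(x^j)$, and their $\partial_1$ derivatives. Every non-zero element of this subring survives to all orders in perturbation theory, and so does its magnetic partner.*

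Let $A$ be the axial flavor charge, equal to $1$ on $Q,\tilde Q$ and to $-1$ on $\psi,\tilde\psi$. Define
$$\nu=-\text{degree}+\tfrac12A+\text{number of derivatives}.$$
Both $d$ and every $d^{(\ell)}$ lower $\nu$ by one.

The electric letters $x,\ \partial c,\ y,\ b$ have $\nu=0,\ 0,\ 1,\ 2$, and each quark letter has $\nu=1/2$. There are thus no electric operators with $\nu<0$, and no flavor non-singlets of baryon number zero with $\nu<1$. By Theorem 1, the magnetic classical cohomology vanishes in the same sectors.

The classes $\operatorname{tr}x^j$ have $\nu=0$, and the $\mathcal X(x^j)$ have $\nu=1$. At each order, the obstruction to correcting one of the listed generators into a $d_\hbar$-closed operator is a classical class in one of these vanishing sectors. So the generators extend to all orders in both theories. By the second fact, so do their products and derivatives.

It remains to exclude that such an operator becomes exact. The number of derivatives $\partial_2$ minus the power of $\hbar$ is conserved by $d_\hbar$. Our class contains no $\partial_2$, so we can choose its extension $\hat O$ with this charge equal to zero.

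Suppose $\hbar^p\hat O=d_\hbar P$. We may take $P$ of charge $-p$, and then it is divisible by $\hbar^p$. Dividing and setting $\hbar=0$ makes the class exact already at tree level, a contradiction. $\square$

In particular, the operators (5.1) are protected in both theories. So is every classically non-zero product of them with mesons and adjoint traces in this range.

We have not shown that the remaining classes are lifted in the same way on the two sides. Some of them are certainly lifted, for example by the Konishi anomaly.

## 7. Final Comment

Berkooz observed that a field strength in one description is a fermion bilinear in the other, and left the reason open. The vacuum (3.2) gives an algebraic explanation. The electric quark $\tilde Q$ and its fermion $\tilde\psi$ are off-diagonal components of the magnetic vector multiplet, while the electric fermion $\psi$ is a magnetic quark. An operator built from the magnetic field strength and two magnetic quarks must then become a product of two electric fermions.

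The same vacuum accounts for the magnetic rank, which is the superdimension of (3.1). The construction requires the F-terms to make $J$ finite dimensional. It therefore says nothing about Brodie's models with even $k$, where they do not.
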